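\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\SO}{\mathrm{SO}(10)}
\newcommand{\SU}{\mathrm{SU}(5)}
\newcommand{\UX}{\mathrm{U}(1)_X}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\meV}{\,\mathrm{meV}}

\title{\bf Realistic fermion masses and neutrino mixing from a single Yukawa matrix in $\SO$ GUTs with non-universal $Z'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Supersymmetric $\SO$ Grand Unified Theories with a vector-like family in $\rep{10}+\rep{45}$ can leave a non-universal $Z'$ far below the unification scale. Such models are known to give the right neutrino mass scale, but the measured masses and mixings have not been obtained in them. In this paper we obtain the full spectrum without new fields or non-renormalizable operators. First, we show that a coupling of the $\rep{10}$ to the $\rep{45}$, previously forbidden in order to protect the seesaw mechanism, only adds a rank-one term to the neutrino mass matrix. Second, with this coupling and split vector-like masses, we give an explicit parameter point that reproduces all 19 flavour observables from one Yukawa matrix. It includes one-loop running and a universal down-quark threshold correction, needs no inverse seesaw, and has $m_{e\tau}\simeq0$, $m_1=6.2\meV$ and $m_{\beta\beta}=2.0\meV$. Third, we compute the $Z'$ couplings, which the fermion masses now fix. Kaon mixing requires $M_{Z'}\gtrsim80\TeV$ at this point, against $M_{Z'}\gtrsim600\TeV$ for any realistic quark sector without the new coupling, barring cancellations.
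\end{abstract}

\section{Introduction}\label{sec:intro}

The group $\SO$ contains an Abelian factor $\UX$ that commutes with $\SU$ and may survive far below the scale of a Grand Unified Theory (GUT). If the chiral families mix with a vector-like family of different $\UX$ charge, the associated $Z'$ couples non-universally~\cite{King}. Antusch, Hohl, King and Susi\v{c}~\cite{AHKS} supplied such models with a neutrino sector, based on the linear~\cite{MRV} or inverse seesaw mechanism. The $R_{K^{(*)}}$ anomalies that first prompted these models have since disappeared~\cite{LHCb}, so their interest now rests on whether they describe fermion masses.

Ref.~\cite{AHKS} established the order of magnitude of the neutrino masses. It did not derive their splittings or mixing angles. Its default model also predicts $M_e=M_d^T$, and a $\rep{\overline{126}}_H$ was suggested as a possible cure. The mixing with the vector-like family, which controls all flavour violation by the $Z'$, was left free.

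The closest other work is by Hisano et al.~\cite{Hisano}. They obtain the charged fermion masses with a $Z'$ near $100\TeV$, using three matter $\rep{10}$'s and higher-dimensional operators with free flavour matrices. The standard renormalizable $\SO$ fits break $\UX$ at a high scale and use a $\rep{\overline{126}}_H$ with two or three Yukawa matrices~\cite{fits}. Superheavy vector-like matter can replace some of these matrices~\cite{Malinsky,BBS}. In particular, Babu, Bajc and Saad~\cite{BBS} fit all data with a single matrix, using a $\rep{\overline{126}}_H$ and an extra $\rep{16}+\rep{\overline{16}}$. We know of no complete solution with a single Yukawa matrix and a low $\UX$ scale.

Here we construct one, with the fields of Ref.~\cite{AHKS}. Our results, starting with the most important, are the following.
\begin{enumerate}
\item \textbf{A complete flavour sector}: One matrix $\rep{16}_F\rep{16}_F\rep{10}_H$ and one vector-like family reproduce the nine charged fermion masses, the four CKM parameters and the six neutrino oscillation parameters. The solution uses 19 real parameters and one supersymmetric threshold parameter.
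\item \textbf{The role of $\rep{10}_F\rep{45}_F\rep{10}_H$}: This operator was forbidden in Ref.~\cite{AHKS} as harmful to the seesaw mechanism. We show that it is compatible with the linear seesaw. In our solution it generates $V_{cb}$, $m_\tau$ and a contribution to $m_{\tau\tau}$.
\item \textbf{Calculable $Z'$ couplings}: Without this operator, the quark masses force an $s_R$-$d_R$ coupling of order one. With it, that coupling is 300 times smaller, and the $Z'$ can be lighter by almost an order of magnitude. It still cannot be as light as a few TeV.
\end{enumerate}
We borrow three known ideas: the cancellation of the singlet couplings in the linear seesaw~\cite{Barr,MRV}, the use of $\SU$-split vector-like masses to correct mass relations~\cite{BBT}, and large lepton mixing from mixing among the $\rep{\overline5}$'s~\cite{lopsided}.

Section~\ref{sec:model} derives the mass matrices and presents the solution. Section~\ref{sec:pheno} treats the $Z'$ couplings, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:rg} contains the running and Appendix~\ref{app:diag} the diagonalizations. All numbers were evaluated by hand, and the appendices give the intermediate steps.

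\section{Fermion masses and mixing from one Yukawa matrix}\label{sec:model}

\subsection{Field content and superpotential}\label{sec:def}

The matter fields are three $\rep{16}_F$, three singlets $\rep1_F$, one $\rep{10}_F$ and one $\rep{45}_F$. We take
\begin{align}
W_{\rm Yuk}={}&y\,\rep{16}_F\rep{16}_F\rep{10}_H+h\,\rep{10}_F\rep{45}_F\rep{10}_H
+(m_{10}+Z_0\,\rep{54}_H)\,\rep{10}_F^2+(m_{45}+Z_1\,\rep{210}_H)\,\rep{45}_F^2\nonumber\\
&+Y_1\,\rep{16}_F\rep1_F\rep{\overline{16}}_H+Y_2\,\rep{16}_F\rep{10}_F\rep{16}_H+Y_3\,\rep{16}_F\rep{45}_F\rep{\overline{16}}_H .\label{eq:W}
\end{align}
Here $y$ is symmetric, $Y_1$ is invertible, and $Y_2$, $Y_3$ are family vectors. The matrix $Y_1$ will drop out of all light fermion masses. Every term except $h$ occurs in the examples of Ref.~\cite{AHKS}. There are three further points to specify.
\begin{enumerate}
\item \textbf{Higgs sector}: As in Ref.~\cite{AHKS}, we do not fix the Higgs superpotential. The doublets $H_{u,d}$ lie in $\rep{10}_H$. The singlet vacuum expectation values (VEVs) $v_R=\bar v_R$ of $\rep{16}_H$ and $\rep{\overline{16}}_H$ break $\UX$. The heavy doublet in $\rep{\overline{16}}_H$ acquires a small induced VEV $\bar v_L$.
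\item \textbf{Vector-like masses}: The five masses $M_F$ of the vector-like family, $F=Q,u,e,d,L$, are independent. Indeed, the $\rep{210}_H$ is a four-form whose $X$-neutral part is $\rep{10}\otimes\rep{\overline{10}}=\rep1+\rep{24}+\rep{75}$ of $\SU$. It acts as a general mass matrix on the $\rep{10}+\rep{\overline{10}}$ in $\rep{45}_F$, so its three Standard Model (SM) singlets set $M_Q$, $M_u$ and $M_e$ separately. The $\SU$-singlet VEV is tuned against $m_{45}$, which leaves the $\rep{24}+\rep1$ in $\rep{45}_F$ heavy~\cite{AHKS}. The other two VEVs provide the small splittings. The $\rep{54}_H$ splits $M_d$ from $M_L$.
\item \textbf{Singlet couplings}: The $\rep1_F$ appear only through $Y_1$. An Abelian symmetry that allows $h$, $Y_1$ and $Y_3$ also allows $\rep1_F\rep{10}_F\rep{10}_H$. The absence of that term is therefore an assumption, which is stable by the non-renormalization theorem.
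\end{enumerate}

We work at $\mu_0=10\TeV$, where the superpartners and the vector-like family are decoupled. For $Y_{1,2,3}\lesssim0.1$, running to $\mu_0$ preserves the structure of Eq.~\eqref{eq:W} separately for quarks and for leptons, to better than a percent (Appendix~\ref{app:rg}). Let $a\propto Y_3$ and $b\propto Y_2$ be unit vectors. From now on $y$, $a$, $b$ refer to the quarks at $\mu_0$. The lepton quantities are
\begin{equation}
y^\ell=\xi^{-1}P\,y\,P,\qquad a_\ell\propto Pa,\qquad b_\ell\propto Pb,\qquad P=\mathrm{diag}(1,1,\chi),\label{eq:lep}
\end{equation}
where the third axis is that of the large eigenvalue of $y$. The coupling $h$ splits into $h_q$ and $h_\ell$. At one loop we find
\begin{equation}
\xi=2.41,\qquad\chi=1.12,\qquad |y_{33}|=0.77,\qquad h_q=0.93,\qquad h_\ell=0.50\label{eq:rgout}
\end{equation}
from the GUT scale values $|y_{33}|^2=1$ and $h^2=1.6$. The SM couplings are
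\begin{equation}
Y_u^{\rm SM}=Y_u\sin\beta,\qquad Y_d^{\rm SM}=(1+\eta)\,Y_d\cos\beta,\qquad Y_e^{\rm SM}=Y_e\cos\beta,\label{eq:match}
\end{equation}
where $\eta$ is the gluino threshold correction~\cite{HRS}, taken to be flavour universal.

\subsection{The quark and charged lepton matrices}\label{sec:ude}

Each species has a mass term $\tilde F(M_FF_4+m_F\,\omega^TF)$. Here $F$ is the vector of three fields from the $\rep{16}_F$, $m_F\propto v_R$ is real, $\omega=a$ for $Q,u,e$, and $\omega=b$ for $d,L$. Define $s_F=m_F/(|M_F|^2+m_F^2)^{1/2}$ and $c_F=(1-s_F^2)^{1/2}$. The three light fields $f$ are embedded as
\begin{equation}
F=A_Ff,\qquad F_4=-s_Fe^{-i\arg M_F}\,\omega^Tf,\qquad A_F=1-(1-c_F)\,\omega^*\omega^T .\label{eq:embed}
\end{equation}
This annihilates the mass term and satisfies $|F|^2+|F_4|^2=|f|^2$, for any mixing angle. Write $W=Q^TY_uu^cH_u+Q^TY_dd^cH_d+e^{cT}Y_eLH_d$. The new operator contains $Q_4d_4^cH_d$ and $e_4^cL_4H_d$, but no $Q_4u_4^cH_u$. Hence
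\begin{equation}
Y_u=A_Q^T\,y\,A_u,\qquad Y_d=A_Q^T\,y\,A_d+z_d\,ab^T,\qquad Y_e=A_e^T\,y^\ell A_L+z_e\,a_\ell b_\ell^T,\label{eq:Y}
\end{equation}
with $|z_d|=h_qs_Qs_d$ and $|z_e|=h_\ell s_es_L$.

We look for a solution in which $M_e=0$ and $a$ is orthogonal to the third axis. These conditions remove four real parameters. By a choice of basis,
\begin{equation}
a=\begin{pmatrix}0\\1\\0\end{pmatrix},\qquad
y=\begin{pmatrix}\hat y&0\\0&y_{33}\end{pmatrix},\qquad
\hat y=\begin{pmatrix}y_{11}&y_{12}\\y_{12}&y_{22}\end{pmatrix},\qquad
b=\begin{pmatrix}s\,n_1\\ s\,n_2\\ c\end{pmatrix}.\label{eq:ansatz}
\end{equation}
Here $s=\sin\theta$, $c=\cos\theta$, $n$ is a unit two-vector, and $y_{11}$, $y_{12}$, $n_2$ are real. For the leptons, $\theta$ is replaced by $\theta'$ with $\tan\theta'=\tan\theta/\chi$, and we set $y'=\chi^2y_{33}$.

For $d^c$ we use the orthonormal basis $(n_2,-n_1,0)$, $(c\,n^*,-s)$, $b^*$, in which $A_d=\mathrm{diag}(1,1,c_d)$. For $L$ we use its primed analogue. With the two-vectors $p=\hat y\,(n_2,-n_1)^T$ and $q=\hat y\,n^*$, Eq.~\eqref{eq:Y} becomes
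\begin{gather}
Y_u=\begin{pmatrix}y_{11}&c_uy_{12}&0\\c_Qy_{12}&c_Qc_uy_{22}&0\\0&0&y_{33}\end{pmatrix},\qquad
Y_d=\begin{pmatrix}p_1&c\,q_1&c_ds\,q_1\\c_Qp_2&c_Qc\,q_2&c_Qc_ds\,q_2+z_d\\0&-s\,y_{33}&c_dc\,y_{33}\end{pmatrix},\nonumber\\
\xi Y_e=\begin{pmatrix}p_1&c'q_1&c_Ls'q_1\\0&0&\xi z_e\\0&-s'y'&c_Lc'y'\end{pmatrix}.\label{eq:explicit}
\end{gather}

A simple limit shows why this form suits the quarks. Let $\theta,c_u\to0$ and $c_Q\to1$, and work to first order in $z_d/y_{33}$. The light down-quark block is then $\hat y=y_du_du_d^T+y_su_su_s^T$, with orthonormal $u_d$, $u_s$. Mixing with the third family comes from $z_d$ alone, so that $|V_{td}/V_{ts}|=|u_{d2}/u_{s2}|=|u_{s1}/u_{d1}|$. The light up-quark block has a single non-zero column, $y_du_{d1}u_d+y_su_{s1}u_s$. This column has length $y_c$ and is orthogonal to the up-quark direction. These two facts give
\begin{equation}
y_c^2=\frac{y_d^2|V_{ts}|^2+y_s^2|V_{td}|^2}{|V_{ts}|^2+|V_{td}|^2},\qquad
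\frac{y_d}{y_s}=\left|\frac{V_{us}V_{td}}{V_{ud}V_{ts}}\right| .\label{eq:sumrule}
\end{equation}
The first relation fixes $\tan\beta/(1+\eta)\simeq55$. Then $c_d=y_b/y_t\simeq0.88$, which is below one as it must be. The second relation has no free parameter and resembles that of Gatto, Sartori and Tonin~\cite{GST}. Its two sides are measured to be $0.050$ and $0.048$. The terms of order $z_d\theta$ will supply the difference.

The charged lepton masses arise differently: $y_\tau\simeq|z_e|$, $y_\mu\simeq s'|y'|/\xi$ and $y_e\simeq|p_1|/\xi$. This removes the relation $M_e=M_d^T$.

\subsection{The light neutrino mass matrix}\label{sec:nu}

Let $S$ denote the three singlets. The coupling $h$ joins $L_4H_u$ to the heavy singlets and the weak triplet in $\rep{45}_F$. After these are integrated out, the neutral fields have the superpotential $W_0+\delta W$, where
\begin{align}
W_0&=\nu^{cT}\left(v_u\,y^\ell\nu+\bar v_RY_1S\right)+\tilde\nu\left(M_L\nu_4+m_L\,b_\ell^T\nu\right),\\
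\delta W&=\bar v_L\,\nu^TY_1S+\frac{v_u^2}{2\Lambda}\,\nu_4^2+\dots
\end{align}
and $\Lambda\sim m_{45}/h^2$. The dots stand for terms that are also suppressed by a heavy mass and contain $\nu^c$ or $\tilde\nu$.

The part $W_0$ conserves lepton number, with charge $+1$ for $\nu,\nu_4,S$ and $-1$ for $\nu^c,\tilde\nu$. It has three zero modes, given by Eq.~\eqref{eq:embed} together with
\begin{equation}
\nu^c=\tilde\nu=0,\qquad Y_1S=-\frac{v_u}{\bar v_R}\,y^\ell A_Lf .
\end{equation}
To first order in $\delta W$, the light masses follow by evaluating $\delta W$ on these modes. The omitted terms vanish there, and $Y_1$ cancels:
\begin{equation}
m_\nu=\kappa\left(A_L^T\,\xi y^\ell A_L+w\,b_\ell b_\ell^T\right),\qquad
\kappa=-\frac{2v_u\bar v_L}{\xi\,\bar v_R},\qquad |\kappa w|=\frac{s_L^2v_u^2}{|\Lambda|}.\label{eq:mnu}
\end{equation}
The cancellation takes place in the holomorphic superpotential, so running does not disturb it. At the point below, the normalization of the zero modes corrects Eq.~\eqref{eq:mnu} by about $10^{-4}$ or less if the sterile neutrinos are heavier than $1\TeV$.

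Thus $h$ leaves the linear seesaw intact. It only adds a rank-one term that is itself seesaw suppressed. Apart from the overall scale, the neutrino sector introduces the single complex number $w$.

Define $k_{11}=n_2p_1-n_1p_2$, $k_{12}=n^\dagger p$ and $k_{22}=n^\dagger q$. In the basis of Eq.~\eqref{eq:explicit},
\begin{equation}
\frac{m_\nu}{\kappa}=\begin{pmatrix}k_{11}&c'k_{12}&c_Ls'k_{12}\\ \cdot&c'^2k_{22}+s'^2y'&c_Ls'c'(k_{22}-y')\\ \cdot&\cdot&c_L^2(s'^2k_{22}+c'^2y')+w\end{pmatrix}.\label{eq:mexplicit}
\end{equation}
The $22$ entry is of order $y_s$ and the $23$ entry is of order $c_L\xi y_\mu$. They are comparable for $c_L\sim0.15$, which gives large atmospheric mixing from a hierarchical $y$. The $12$ entry is of order $y_c$, only a few times smaller, and produces $\theta_{12}$ and $\theta_{13}$. The $13$ entry is smaller than the $12$ entry by $c_L\tan\theta'\sim10^{-2}$.

\subsection{An explicit solution}\label{sec:fit}

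We set $\eta=-0.12$, about a third of the size of the gluino correction for degenerate superpartners. The 19 parameters are chosen as
\begin{align}
&y_{11}=0.235\cdot10^{-3},&&y_{12}=2.731\cdot10^{-3},&&y_{22}=-(3.64+13.14\,i)\cdot10^{-3},\nonumber\\
&y_{33}=0.768\,e^{i\,93^\circ},&&\tan\theta=0.08236,&&n_1=0.049-0.1165\,i,\nonumber\\
&c_u=1.67\cdot10^{-3},&&c_d=0.8723,&&c_L=0.154,\label{eq:point}\\
&z_e=0.4907,&&\cos\beta=1/48.5,&&z_d=(28.10+7.79\,i)\cdot10^{-3},\nonumber\\
&|\kappa|=2.445\,\mathrm{eV},&&&&w=(4.430-32.672\,i)\cdot10^{-3}.\nonumber
\end{align}
They imply $s_Q=|z_d|/(h_qs_d)=0.0641$ and $h_\ell=z_e/s_L=0.497$. Both $h_\ell$ and $|y_{33}|$ agree with Eq.~\eqref{eq:rgout}, so the point is reached from perturbative couplings at the GUT scale.

Eqs.~\eqref{eq:explicit} and \eqref{eq:mexplicit} are diagonalized in Appendix~\ref{app:diag}, without use of the limit behind Eq.~\eqref{eq:sumrule}. Table~\ref{tab:fit} shows the result. Every quark and neutrino observable lies within $0.2\sigma$ of its central value, and the charged lepton couplings agree to $0.02\%$. The solar parameters also agree with the first JUNO measurement~\cite{JUNO}.

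\begin{table}[htb]
\centering\small
\begin{tabular}{lll@{\qquad}lll}
\toprule
&data&model&&data&model\\
\midrule
$10^6y_u$&$5.41(12)$&$5.40$&$|V_{us}|$&$0.2251(8)$&$0.2250$\\
$10^3y_c$&$2.738(46)$&$2.735$&$10^2|V_{cb}|$&$4.331(42)$&$4.331$\\
$y_t$&$0.768(3)$&$0.768$&$10^3|V_{ub}|$&$3.82(8)$&$3.82$\\
$10^5y_d$&$1.189(15)$&$1.188$&$\delta_{\rm CKM}$&$1.139(23)$&$1.140$\\
$10^4y_s$&$2.362(31)$&$2.363$&$\sin^2\theta_{12}$&$0.308(12)$&$0.308$\\
$10^2y_b$&$1.218(7)$&$1.218$&$\sin^2\theta_{23}$&$0.470^{+0.017}_{-0.013}$&$0.469$\\
$10^6y_e$&$2.849$&$2.849$&$10^2\sin^2\theta_{13}$&$2.215(57)$&$2.214$\\
$10^4y_\mu$&$6.003$&$6.002$&$\delta_{\rm PMNS}/{}^\circ$&$212^{+26}_{-41}$&$211$\\
$10^2y_\tau$&$1.020$&$1.020$&$\Delta m^2_{21}/\mathrm{meV}^2$&$74.9(1.9)$&$74.8$\\
&&&$\Delta m^2_{31}/\mathrm{meV}^2$&$2513(20)$&$2514$\\
\bottomrule
\end{tabular}
\caption{SM Yukawa couplings and mixing parameters at $10\TeV$ for the point in Eq.~\eqref{eq:point}. The charged fermion data are the $M_Z$ values of Ref.~\cite{AHS}, evolved as in Appendix~\ref{app:rg}. The neutrino data are from NuFIT 6.0~\cite{NuFIT}, for normal ordering and with the atmospheric samples.}
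\label{tab:fit}
\end{table}

The absolute neutrino masses and the Majorana phases were not inputs. At this point
\begin{equation}
(m_1,m_2,m_3)=(6.2,\,10.7,\,50.5)\meV,\qquad m_{\beta\beta}=2.0\meV,\qquad|m_{e\tau}/m_{e\mu}|=0.004 .
\end{equation}
The model thus realizes, approximately, the known one-zero texture $m_{e\tau}=0$~\cite{onezero}. For the central mixing parameters this texture requires $0.378\,m_1+0.286\,m_2\ge0.107\,m_3$ by the triangle inequality, that is $m_1\gtrsim6\meV$. The mass sum, $67\meV$, is slightly above the DESI limit of $64\meV$ in $\Lambda$CDM and well below the limit with evolving dark energy~\cite{DESI}.

The values of $\kappa$ and $w$ correspond to $\bar v_L/\bar v_R\simeq v_u/(10^{13}\GeV)$ and $|\Lambda|\simeq4\cdot10^{14}\GeV$. Both are ordinary seesaw scales, and no keV mass parameter is needed.

The least certain input is $\xi$, because the gauge couplings are sizeable near unification. The agreement in Table~\ref{tab:fit} does not depend on its precise value. Up to the negligible change in $\sin\beta$, all observables are invariant when $\xi$ and $\cos\beta$ are multiplied by a common factor, while $z_e$ and $1+\eta$ are divided by it. We have not propagated higher-order corrections to $\chi$.

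\section{The $Z'$ couplings and flavour bounds}\label{sec:pheno}

The $X$ charge of $F_4$ differs from that of $F$ by $-5$ for $Q,u,e$ and by $+5$ for $d,L$. By Eq.~\eqref{eq:embed}, the light fields have the charge matrices
\begin{equation}
X_F\mp5\,s_F^2\,\omega^*\omega^T .\label{eq:X}
\end{equation}
They couple with strength $g_X$, where unification gives $g_X^2=0.153/40$. Let $\Delta^{L,R}$ denote these matrices for left- and right-handed fermions in the mass basis, with $V_{ud}V_{us}^*$ real. In the standard $\Delta S=2$ operator basis, tree-level $Z'$ exchange gives
\begin{equation}
C_1=\frac{g_X^2(\Delta^L_{sd})^2}{2M_{Z'}^2},\qquad
\tilde C_1=\frac{g_X^2(\Delta^R_{sd})^2}{2M_{Z'}^2},\qquad
C_5=-\frac{2g_X^2\Delta^L_{sd}\Delta^R_{sd}}{M_{Z'}^2}.
\end{equation}
The $95\%$ ranges of Ref.~\cite{ETM}, for one coefficient at a time, are
\begin{equation}
\mathrm{Im}\,C_1\in[-2.1,\,3.4]\cdot10^{-9}\TeV^{-2},\qquad\mathrm{Im}\,C_5\in[-0.9,\,1.4]\cdot10^{-11}\TeV^{-2}.\label{eq:epsK}
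\end{equation}
By parity, the first also applies to $\tilde C_1$. We use these ranges without adjusting their renormalization scale, so the mass bounds below are approximate.

\subsection{The bound from $K^0$-$\bar K^0$ mixing for $h=0$}

Consider $h=0$, with arbitrary $y$, $a$, $b$ and vector-like masses. This case includes all three examples of Ref.~\cite{AHKS}. Eq.~\eqref{eq:Y} gives $N\equiv Y_u^{-1}Y_d=A_u^{-1}A_d$, and therefore
\begin{equation}
N^\dagger N=1-s_d^2\,b^*b^T+\frac{s_u^2}{c_u^2}\,(A_da^*)(A_da^*)^\dagger .\label{eq:NN}
\end{equation}
The matrix $N^\dagger N-1$ has at most one positive and one negative eigenvalue. The middle singular value of $N$ is thus exactly one.

In the mass basis $N=T\,D_u^{-1}V^*D_d$, where $D_{u,d}$ are the diagonal SM couplings and $T=\tan\beta/(1+\eta)$. For the central values in Table~\ref{tab:fit}, the first two rows of $N/T$ are
\begin{equation}
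(2.14,\ 9.83,\ 8.60\,e^{i\delta_{\rm CKM}}),\qquad(-0.001,\ 0.084,\ 0.193).
\end{equation}
Their smaller singular value is $0.134$. Adding a row cannot lower it, so $T\le7.5$.

Now let $v$ be the unit vector along $(V_{td}/y_d,\,V_{ts}/y_s,\,V_{tb}/y_b)$. This vector has length $771$, and $|v_i|=(0.966,\,0.234,\,0.106)$. Unitarity of $V$ gives $|Nv|=T/(771\,y_t)<0.013$. Eq.~\eqref{eq:NN} then implies
\begin{equation}
s_d^2\,|b^Tv|^2\ \ge\ 1-|Nv|^2\ >\ 1-0.013^2 .
\end{equation}
The mixing must therefore be almost maximal, and $b^*$ must lie within an angle $0.013$ of $v$. It follows that $|\Delta^R_{sd}|\ge1.05$, and that the phase of $(\Delta^R_{sd})^2$ has modulus $47^\circ\pm8^\circ$. Hence $|\mathrm{Im}\,\tilde C_1|\ge1.3\cdot10^{-3}/M_{Z'}^2$. Unless other operators cancel this contribution,
\begin{equation}
M_{Z'}\gtrsim600\TeV\qquad(h=0).
\end{equation}

\subsection{Flavour violation at the explicit solution}

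For $h\ne0$, Eq.~\eqref{eq:NN} no longer holds, and $b$ can point close to the third family. Appendix~\ref{app:diag} gives
\begin{equation}
|\Delta^L_{sd}|=4.1\cdot10^{-3},\qquad|\Delta^R_{sd}|=3.4\cdot10^{-3},\qquad\arg(\Delta^L_{sd}\Delta^R_{sd})=147^\circ .\label{eq:Delta}
\end{equation}
The strongest constraint now comes from $|\mathrm{Im}\,C_5|=5.7\cdot10^{-8}/M_{Z'}^2$. The tighter edge of Eq.~\eqref{eq:epsK} is respected for
\begin{equation}
M_{Z'}\gtrsim80\TeV .
\end{equation}

The other relevant couplings are $|\Delta^R_{cu}|=0.04$, $|\Delta^R_{bd}|=0.04$, $|\Delta^R_{bs}|=0.11$ and $|\Delta^R_{\mu e}|=3\cdot10^{-3}$. At $80\TeV$ the first three give $|\tilde C_1|\simeq(0.5,\,0.4,\,3)\cdot10^{-9}\TeV^{-2}$ for $D$, $B_d$ and $B_s$ mixing, well below the limits~\cite{UTfit}. Rescaling the $\mu$-$e$ conversion formula of Ref.~\cite{AHKS} gives an estimated rate of $10^{-17}$ to $10^{-16}$, compared with the limit $7\cdot10^{-13}$.

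Since $M_{Z'}=10\,g_Xv_R$, this mass corresponds to $v_R\simeq130\TeV$. Couplings $Y_{1,2,3}$ of a few times $10^{-2}$ then place the sterile neutrinos and the vector-like states between a few TeV and a few tens of TeV. This is consistent with our choice of $\mu_0$ and with the neglect of these couplings in the running.

\section{Conclusions}\label{sec:concl}

We have shown that the $\SO$ models with a non-universal $Z'$ and a vector-like family in $\rep{10}+\rep{45}$ can describe all measured fermion masses and mixings with a single Yukawa matrix. The required changes to Ref.~\cite{AHKS} are to admit $\rep{10}_F\rep{45}_F\rep{10}_H$ and to split the vector-like masses. Neutrino masses come from the linear seesaw and a rank-one high-scale term, and their large mixing angles are obtained from the same matrix that gives the small quark angles.

The solution has as many parameters as observables, and we have not shown that it is unique. It does determine quantities that are not yet measured, including $m_1=6.2\meV$, $m_{\beta\beta}=2.0\meV$ and all $Z'$ couplings. These couplings put the $Z'$ at about $80\TeV$ or above, so a realistic model with a $Z'$ at a few TeV remains open.

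Our analysis uses one-loop running and one universal threshold correction. As in Ref.~\cite{AHKS}, the light vector-like masses require tuning and the Higgs superpotential is left unspecified. A complete theory must also explain the absence of the further singlet couplings and suppress dimension-five proton decay, which is enhanced at large $\tan\beta$ and by $h$. Flavour violation from superpartner loops depends on the soft terms and has not been considered.

\appendix

\section{Renormalization group running}\label{app:rg}

\paragraph{Below $\mu_0$.} From $M_Z$ to $\mu_0$, the next-to-leading order QCD factor for the quark couplings is $0.742$. With $\int y_t^2\,d\ln\mu=3.46$, top loops in the Higgs wave function give $e^{0.068}$, including their QCD correction. The electroweak factors are $e^{-0.033}$, $e^{-0.029}$ and $e^{-0.042}$ for up quarks, down quarks and leptons. The total factors are $0.769$, $0.772$ and $1.026$. In addition, $y_t$, $1/y_b$, $|V_{cb}|$ and $|V_{ub}|$ are multiplied by $\exp(\tfrac32\cdot3.46/16\pi^2)=1.033$. Applying these factors to the 2024 data set of Ref.~\cite{AHS} gives Table~\ref{tab:fit}. The running of $m_\nu$ in this range is universal and is absorbed in $\kappa$.

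\paragraph{Above $\mu_0$.} We start from $\alpha^{-1}_{1,2,3}(\mu_0)=(56.0,\,32.0,\,13.9)$. The one-loop coefficients are $(53/5,\,5,\,1)$. At $\ln(M_{\rm GUT}/\mu_0)=27$ they give $\alpha^{-1}_{1,2,3}=(10.45,\,10.5,\,9.60)$. For $g'=\sqrt{40}\,g_X$ the coefficient is $77/5+5/4$, where the second term is due to the fields that break $\UX$. With $\alpha'^{-1}(M_{\rm GUT})=10.5$, one finds $g'^2(\mu_0)=0.153$.

The superpotential is not renormalized, so running acts only through wave functions. Gauge interactions rescale all three families equally. The coupling $h$ rescales only the Higgs and vector-like fields, and $y_{33}$ rescales the Higgs fields and the third family.

The Yukawa terms in the anomalous dimensions are symmetric between $H_u$ and $H_d$, because $h$ also contains $\tilde Q\tilde dH_u$ and $\tilde L\tilde eH_u$. The gauge terms for the top and bottom couplings differ only by $\tfrac25(g_1^2-g'^2)$, which integrates to $0.7\%$. The corresponding difference for the leptons is $2\%$. These differences are mainly universal and are absorbed in $\tan\beta$ and $\kappa$. We neglect the remainder, as well as kinetic mixing and thresholds at the seesaw and GUT scales.

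The third-family rescaling is then common to $Q$, $u^c$, $d^c$, and likewise to $L$, $e^c$. This gives Eq.~\eqref{eq:lep}, with
\begin{equation}
\xi=\left(\frac{13.9}{9.60}\right)^{8/3}\left(\frac{10.45}{56.0}\right)^{10/159}=2.41,\qquad\chi^2=\xi\,\frac{y_\ell}{y_q},
\end{equation}
where $y_q=|y_{33}|$ and $y_\ell=|y^\ell_{33}|$. In terms of $\tau=\ln(M_{\rm GUT}/\mu)$, the large couplings obey
\begin{equation}
8\pi^2\frac{d\ln y_r^2}{d\tau}=G_r-4y_r^2-\Gamma,\qquad
8\pi^2\frac{d\ln h_r^2}{d\tau}=G_r+\tfrac12g'^2-3h_r^2-\Gamma\qquad(r=q,\ell),
\end{equation}
where
\begin{gather*}
\Gamma=3y_q^2+y_\ell^2+3h_q^2+h_\ell^2,\\
G_q=\tfrac{16}3g_3^2+3g_2^2+\tfrac7{15}g_1^2+\tfrac7{10}g'^2,\qquad
G_\ell=3g_2^2+\tfrac95g_1^2+\tfrac7{10}g'^2 .
\end{gather*}
Table~\ref{tab:rg} integrates these equations with the trapezoidal rule, so each column can be checked against the preceding one. Its last column gives Eq.~\eqref{eq:rgout}. The top coupling lies near an infrared quasi-fixed point, as is known for the MSSM with a vector-like family~\cite{DM}.

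\begin{table}[htb]
\centering\small
\begin{tabular}{lcccccccccc}
\toprule
$\tau$&0&3&6&9&12&15&18&21&24&27\\
\midrule
$G_q$&11.97&10.43&9.44&8.69&8.10&7.61&7.19&6.83&6.50&6.21\\
$G_\ell$&6.59&4.86&3.90&3.27&2.82&2.49&2.22&2.01&1.84&1.69\\
$y_q^2$&1&0.915&0.845&0.789&0.743&0.705&0.673&0.644&0.618&0.595\\
$y_\ell^2$&1&0.752&0.581&0.461&0.374&0.308&0.258&0.219&0.187&0.162\\
$h_q^2$&1.6&1.448&1.320&1.218&1.134&1.065&1.007&0.956&0.912&0.872\\
$h_\ell^2$&1.6&1.194&0.915&0.721&0.582&0.479&0.400&0.338&0.289&0.249\\
\bottomrule
\end{tabular}
\caption{One-loop running from $M_{\rm GUT}$ ($\tau=0$) to $\mu_0$ ($\tau=27$).}
\label{tab:rg}
\end{table}

\section{Diagonalization at the explicit solution}\label{app:diag}

All Yukawa couplings in this appendix are in units of $10^{-3}$. Eq.~\eqref{eq:point} gives $n_2=0.99198$, $c_Q=0.99794$, $s=0.082082$, $s'=0.073338$, $|y'|=963.38$ and
\begin{equation}
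p=\begin{pmatrix}0.0993+0.3182\,i\\4.4183+0.2198\,i\end{pmatrix},\qquad
q=\begin{pmatrix}2.7206+0.0274\,i\\-3.4770-12.7165\,i\end{pmatrix}.
\end{equation}
The phase of $y_{33}$ multiplies a whole row of each matrix in Eq.~\eqref{eq:explicit}, so it matters only in $m_\nu$.

\subsection{Quarks}

In the up sector, $y_t=768$, $y_c=2.7356$ and $y_u=c_Qc_u|\det\hat y|/y_c=0.005403$, where $|\det\hat y|=8.869$. The light left singular vectors are $u_u=(0.99630,\,-0.08591)$ and $u_c=(0.08591,\,0.99630)$.

In the down sector we rotate the last two columns by an angle $\vartheta$ with $\tan\vartheta=\tan\theta/c_d$, so that $\sin\vartheta=0.09400$. This removes the $32$ entry:
\begin{equation}
Y_d\to\begin{pmatrix}D&t\,x\\0&t\end{pmatrix}=
\begin{pmatrix}0.0993+0.3182\,i&2.7177+0.0274\,i&-0.0609-0.0006\,i\\4.4092+0.2193\,i&-0.825-11.945\,i&28.053+8.040\,i\\0&0&670.64\end{pmatrix}.
\end{equation}
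Up to relative corrections of order $y_s^2/y_b^2=4\cdot10^{-4}$, the heavy left singular vector is proportional to $(x,1)$, and $y_b=t(1+|x|^2)^{1/2}=671.27$. The light block is $D'=RD$, with $R=(1+xx^\dagger)^{-1/2}\simeq\mathrm{diag}(1,\,0.99905)$. It satisfies
\begin{equation}
D'D'^\dagger=\begin{pmatrix}7.498&-2.059+33.789\,i\\-2.059-33.789\,i&162.536\end{pmatrix},\qquad|\det D'|=8.530 .
\end{equation}
Hence $y_s=13.023$ and $y_d=0.6550$, with eigenvectors
\begin{equation}
u_s=(-0.0124+0.2040\,i,\ 0.9789),\qquad u_d=(0.9789,\ 0.0124+0.2040\,i).
\end{equation}
In our convention $V^*_{\alpha j}=u_\alpha^\dagger Ru_j$ for $j=d,s$, and $V^*_{\alpha b}=u_\alpha^\dagger x/(1+|x|^2)^{1/2}$. This gives
\begin{align}
V_{us}^*&=0.2250\,e^{i\,115.37^\circ},&V_{cs}^*&=0.9734\,e^{i\,1.03^\circ},\nonumber\\
V_{ub}^*&=0.003822\,e^{i\,195.63^\circ},&V_{cb}^*&=0.04331\,e^{i\,16.00^\circ},
\end{align}
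and $\delta_{\rm CKM}\simeq\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)=65.3^\circ$. The SM down-quark couplings follow on multiplying by $(1+\eta)\cos\beta=0.018144$.

By Eq.~\eqref{eq:X}, $\Delta^L_{sd}=-5s_Q^2(Ru_s)_2(Ru_d)_2^*$ and $\Delta^R_{sd}=-5s_d^2\,b_sb_d^*$. Here $b_j$ is the third component of the right singular vector in the basis of Eq.~\eqref{eq:explicit}:
\begin{equation}
b_j\simeq\sin\vartheta\,\frac{(D'^\dagger u_j)_2}{y_j}-\cos\vartheta\,\frac{y_j}{t}\,x^\dagger u_j,\qquad
b_s=0.0888\,e^{i\,94.4^\circ},\quad b_d=0.0316\,e^{-i\,12.2^\circ}.
\end{equation}
Making $V_{ud}$ and $V_{us}$ real multiplies both $\Delta^L_{sd}$ and $\Delta^R_{sd}$ by $e^{-i\,116.4^\circ}$. The result is Eq.~\eqref{eq:Delta}.

\subsection{Leptons}

The lower block of $\xi^2Y_e^\dagger Y_e$ is real, with diagonal entries $4999.1$ and $1420404$ and off-diagonal entry $-10454$. Therefore $\xi y_\tau=1191.84$ and $\xi y_\mu=70.156$, and the determinant gives $\xi y_e=0.33305$. Dividing by $\xi/\cos\beta=116.885$ yields the values in Table~\ref{tab:fit}. The left-handed muon lies along $(0,\cos\varphi,\sin\varphi)$, with $\varphi=0.00739$. The remaining left-handed angles are below $2\cdot10^{-4}$ and are neglected.

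For the neutrinos,
\begin{equation}
k_{11}=-0.1436+0.8196\,i,\qquad k_{12}=4.3506+0.2452\,i,\qquad k_{22}=-3.3190-12.2962\,i .
\end{equation}
Inserting these in Eq.~\eqref{eq:mexplicit} and rotating by $\varphi$ gives the matrix in the flavour basis,
\begin{equation}
\frac{m_\nu}{\kappa}=\begin{pmatrix}-0.144+0.820\,i&4.339+0.245\,i&0.017+0.001\,i\\ \cdot&-3.564-7.218\,i&0.581-10.995\,i\\ \cdot&\cdot&3.232-9.818\,i\end{pmatrix}.
\end{equation}
The PMNS matrix $U$ is defined by $H\equiv m_\nu^\dagger m_\nu/|\kappa|^2=U\,\mathrm{diag}(\lambda_i)\,U^\dagger$, where
\begin{equation}
H=\begin{pmatrix}19.581&-17.654-34.228\,i&-0.125-48.037\,i\\ \cdot&204.920&187.191+73.212\,i\\ \cdot&\cdot&228.063\end{pmatrix}.
\end{equation}
The characteristic polynomial is $\lambda^3-452.564\,\lambda^2+11021.6\,\lambda-52832$, with roots $6.507$, $19.012$ and $427.045$. The masses are $m_i=2.445\sqrt{\lambda_i}\meV$. The moduli of $U$ follow from
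\begin{equation}
|U_{\alpha i}|^2=\frac{[(H-\lambda_j)(H-\lambda_k)]_{\alpha\alpha}}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)},\qquad\{i,j,k\}=\{1,2,3\},
\end{equation}
which gives $|U_{e3}|^2=0.02214$, $|U_{e2}|^2=0.3011$, $|U_{\mu3}|^2=0.4591$ and $|U_{\mu2}|^2=0.429$. The Jarlskog invariant is
\begin{equation}
J=\frac{\mathrm{Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}=-0.0174 .
\end{equation}
Thus $\sin\delta_{\rm PMNS}=-0.52$, and $|U_{\mu2}|^2$ fixes $\cos\delta_{\rm PMNS}=-0.85$. This completes Table~\ref{tab:fit}.

\end{document}
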